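# A short proof of global solvability for a singular parabolic system of dislocation dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the global existence and uniqueness theorem of Ibrahim, Jazar and Monneau. The quantity $\kappa_x^2-\rho_x^2$ satisfies a homogeneous Neumann condition and an elementary minimum principle. This bounds the singular denominator from below in advance, so a single Picard iteration solves the problem on any time interval. The only PDE results quoted are the classical estimates for the heat equation.

## 1. The theorem, previous work, and what is new

Fix $\varepsilon>0$ and $\tau\in\mathbb R$. Put $a=1+\varepsilon$, $I=(0,1)$ and $Q_T=I\times(0,T)$. For non-integer $\ell>0$, let $\mathcal H^\ell_T=C^{\ell,\ell/2}(\overline{Q_T})$ be the parabolic Hölder space. Consider

$$
\kappa_t=\varepsilon\kappa_{xx}+\frac{\rho_x\rho_{xx}}{\kappa_x}-\tau\rho_x,
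\qquad
\rho_t=a\rho_{xx}-\tau\kappa_x
\tag{1}
$$

in $I\times(0,\infty)$, with

$$
(\rho,\kappa)(x,t)=(\rho^0,\kappa^0)(x)\quad\text{if } t=0\text{ or }x\in\partial I.
\tag{2}
$$

**Theorem.** *Let $\rho^0,\kappa^0\in C^\infty(\bar I)$ satisfy $\rho^0(0)=\rho^0(1)=\kappa^0(0)=0$, $\kappa^0(1)=1$, $\kappa^0_x>|\rho^0_x|$ on $\bar I$, and*

$$
a\rho^0_{xx}=\tau\kappa^0_x,\qquad a\kappa^0_{xx}=\tau\rho^0_x\qquad\text{on }\partial I.
\tag{3}
$$

*Then (1)–(2) has a unique global solution with $\rho,\kappa\in\mathcal H_T^{3+\alpha}$ for all $T>0$ and $\alpha\in(0,1)$. It is $C^\infty$ on $\bar I\times(0,\infty)$, and*

$$
\kappa_x\ge\sqrt{\rho_x^2+me^{-\mu t}}>|\rho_x|\quad\text{on }\bar I\times[0,\infty),
\tag{4}
$$

*where*

$$
m=\min_{\bar I}\big((\kappa_x^0)^2-(\rho_x^0)^2\big)>0,\qquad \mu=\frac{\tau^2}{2a}.
$$

This is Theorem 1.1 of [1], with the explicit bound (4) added. Uniqueness does not require a competing solution to satisfy $\kappa_x>|\rho_x|$.

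In [1] the regularity is written $C^{3+\alpha,(3+\alpha)/2}(\bar I\times[0,\infty))$ and is proved in the sense above, on every bounded time interval. Section 6 is a supplement showing that the norm on the whole half-strip is also finite.

**Previous work.** System (1) regularizes a model of Groma, Csikor and Zaiser [3]. The proof in [1] shows that $\kappa_x\ge\sqrt{\gamma(t)^2+\rho_x^2}$, with a decay rate for $\gamma$ that involves $\|\rho_{xxx}\|_\infty$. It controls this norm through $W^{2,1}_2$ and $BMO$ estimates for $\rho_{xxx}$ and a parabolic Kozono–Taniuchi inequality. The resulting triple-exponential bounds allow a local solution to be continued. I know of no other proof, but I could not search the literature or consult later versions of [1].

**What is new.**

1. We work with $\kappa_x^2-\rho_x^2$ instead of $\kappa_x-\sqrt{\gamma^2+\rho_x^2}$. The troublesome third derivative then cancels identically, and the boundary condition is exactly Neumann. This removes the spatial weight, the a priori estimates of $\rho_{xxx}$, the $BMO$ theory and the logarithmic inequality.
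2. One iteration gives existence and uniqueness on an arbitrary interval $[0,T]$. It replaces the local theory, the separate a priori Hölder bounds and the continuation argument. Those steps would remain in [1] even with an improved comparison principle.
3. The conclusions are stronger: we obtain (4) and, in the supplement, bounds uniform in time.

I take from [1] the form of the lower bound to aim for, the truncation of the quotient, the order in which the two equations are solved, and the bootstrap. The observation that a bounded quotient $\rho_x/\kappa_x$ makes the $L^p$ estimates linear is also from [1].

## 2. Two facts about the heat equation

Write $\|\cdot\|_{p,t}$ for the norm of $L^p(Q_t)$. For $d>0$ and $g\in C^\infty(\bar I)$, consider

$$
z_t-dz_{xx}=f\ \text{ in }Q_T,\qquad z(x,t)=g(x)\ \text{ if }t=0\text{ or }x\in\partial I.
$$

**(L) $L^p$ theory** [4, Ch. IV, Theorem 9.1, and Ch. II, Lemma 3.3]. Let $3<p<\infty$ and $f\in L^p(Q_T)$. There is a unique solution in $W^{2,1}_p(Q_T)$. This space embeds continuously in $\mathcal H_T^{1+\alpha}$ for $0<\alpha<1-3/p$, and

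$$
\|z\|_{W^{2,1}_p(Q_t)}+\|z_x\|_{\infty,t}\le C(d,p,T)\big(\|f\|_{p,t}+\|g\|_{C^2}\big),\qquad 0<t\le T.
$$

The case $t<T$ follows from the case $t=T$ by replacing $f$ with $f\mathbf 1_{Q_t}$, which does not change $z$ on $Q_t$.

**(S) Schauder theory** [4, Ch. IV, Theorem 5.2]. Let $f\in\mathcal H_T^\ell$, and assume one of the following compatibility conditions:

- (i) $\ell<2$ and $dg''+f(\cdot,0)=0$ on $\partial I$;
- (ii) $g=0$ and $f$ vanishes near $t=0$.

Then $z\in\mathcal H_T^{\ell+2}$, with norm at most $C(d,\ell,T)\big(\|f\|_{\mathcal H^\ell_T}+\|g\|_{C^{\ell+2}}\big)$.

To use (ii), take a smooth function $\zeta(t)$ vanishing near the initial time. Then $\zeta(z-g)$ has zero data, and

$$
(\partial_t-d\partial_x^2)\big(\zeta(z-g)\big)=\zeta(f+dg'')+\zeta'(z-g).
\tag{5}
$$

## 3. The minimum principle

Throughout, write

$$
u=\rho_x,\qquad v=\kappa_x,\qquad q=v^2-u^2.
$$

The next lemma is phrased so that it applies both to (1) and to its truncation.

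**Lemma 1.** *Let $\rho,\kappa\in\mathcal H_T^{3+\alpha}$ be constant in time at $x=0$ and $x=1$, with $v>|u|$ on $\bar I$ at $t=0$. Put $m=\min q(\cdot,0)$, and let $\delta\ge0$ satisfy $\delta^2<me^{-\mu T}$. Suppose that (1) holds at every point of $Q_T$ where $v>\max(|u|,\delta)$. Then*

$$
v\ge\sqrt{u^2+me^{-\mu t}}\quad\text{on }\overline{Q_T}.
$$

**Proof.** Let $h(t)=me^{-\mu t-\eta(1+t)}$, with $\eta>0$ so small that $h(T)>\delta^2$. It suffices to prove that $q>h$ on $\overline{Q_T}$. Indeed, $v$ then never vanishes, so it stays positive, and we let $\eta\to0$.

We have $q>h$ at $t=0$. Suppose that equality first occurs at $(x_0,t_0)$, with $t_0>0$. On $\overline{Q_{t_0}}$ we have $q\ge h>\delta^2$, so $v$ stays positive and $v>\max(|u|,\delta)$. Hence (1) and its $x$-derivative hold in $Q_{t_0}$, and by continuity on its closure.

*The equation for $q$.* Differentiating (1) gives

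$$
v_t=\varepsilon v_{xx}+\frac uv\,u_{xx}+\frac{u_x(vu_x-uv_x)}{v^2}-\tau u_x,
\qquad
u_t=\varepsilon u_{xx}+u_{xx}-\tau v_x.
$$

In $\frac12q_t=vv_t-uu_t$, the second terms of these two right-hand sides cancel. Put $\xi=u_x/v$. Since $\frac12q_{xx}=vv_{xx}-uu_{xx}+v_x^2-u_x^2$, we obtain

$$
\tfrac12(q_t-\varepsilon q_{xx})=\varepsilon(u_x^2-v_x^2)+(\xi-\tau)(vu_x-uv_x).
\tag{6}
$$

*The boundary condition.* On $\partial I$, the equation $\rho_t=0$ gives $u_x=\tau v/a$. The equation $\kappa_t=0$ then gives $\varepsilon v_x=\tau u-\tau u/a$, that is, $v_x=\tau u/a$. Therefore

$$
q_x=2(vv_x-uu_x)=0\quad\text{on }\partial I.
$$

*The contact point.* The function $q(\cdot,t_0)$ is minimal at $x_0$. Thus $q_x=0$ there, whether or not $x_0$ is an endpoint, and Taylor's formula gives $q_{xx}\ge0$. From $u_x=\xi v$ and $q_x=0$ we get $v_x=\xi u$. So at $(x_0,t_0)$,

$$
u_x^2-v_x^2=\xi^2q,\qquad vu_x-uv_x=\xi q,
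$$

and (6) yields

$$
q_t\ge2(a\xi^2-\tau\xi)\,q\ge-\frac{\tau^2}{2a}\,q=-\mu q.
$$

But at a first contact, $q_t\le h'(t_0)=-(\mu+\eta)q$. Since $q>0$, this is a contradiction. ∎

## 4. The truncated system

Fix any $T>0$, and choose $\delta>0$ with $\delta^2<me^{-\mu T}$. Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi(s)=s$ on $[-1,1]$. Take $\chi\in C^\infty(\mathbb R)$ equal to $0$ on $(-\infty,\delta/2]$ and to $1$ on $[\delta,\infty)$. Define

$$
b(u,v)=\chi(v)\,\psi(u/v),
$$

with $b=0$ for $v\le\delta/2$. The function $b$ is smooth and bounded. It is globally Lipschitz because $\psi'(s)$ and $s\psi'(s)$ are bounded. Moreover,

$$
b(u,v)=u/v\quad\text{if }v>\max(|u|,\delta).
\tag{7}
$$

**Lemma 2.** *For data as in the Theorem, the system*

$$
\rho_t-a\rho_{xx}=-\tau\kappa_x,\qquad
\kappa_t-\varepsilon\kappa_{xx}=b(\rho_x,\kappa_x)\rho_{xx}-\tau\rho_x
\tag{8}
$$

*with conditions (2) has exactly one solution with $\rho,\kappa\in W^{2,1}_8(Q_T)$. Both functions belong to $\mathcal H_T^{3+\alpha}\cap C^\infty(\bar I\times(0,T])$ for every $\alpha\in(0,1)$.*

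**Proof.** Constants may depend on $T,\varepsilon,\tau,b$ and the data, but not on $t\in(0,T]$.

*Step 1: two estimates.* Given $w\in C(\overline{Q_T})$, use (L) to solve successively

$$
\rho_t-a\rho_{xx}=-\tau w,\qquad
\kappa_t-\varepsilon\kappa_{xx}=b(\rho_x,w)\rho_{xx}-\tau\rho_x
$$

with conditions (2). Then $\rho,\kappa\in W^{2,1}_p(Q_T)$ for every finite $p$. Set $\Phi w=\kappa_x\in C(\overline{Q_T})$. The solutions sought correspond exactly to the fixed points of $\Phi$.

By (L) with $p=8$,

$$
\|\rho_{xx}\|_{8,t}+\|\rho_x\|_{8,t}\le C(1+\|w\|_{8,t}).
$$

Since $b$ is bounded, a second application gives

$$
\|\Phi w\|_{\infty,t}\le C(1+\|w\|_{8,t}).
\tag{9}
$$

Let $\tilde w$ produce $(\tilde\rho,\tilde\kappa)$, and put $\sigma=\rho-\tilde\rho$. By (L) with zero data,

$$
\|\sigma_{xx}\|_{8,t}+\|\sigma_x\|_{8,t}\le C\|w-\tilde w\|_{8,t}.
$$

The right-hand sides of the equations for $\kappa$ and $\tilde\kappa$ differ pointwise by at most

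$$
C\big(|\sigma_{xx}|+|\sigma_x|\big)+C\big(|\sigma_x|+|w-\tilde w|\big)|\rho_{xx}|.
$$

We estimate this in $L^4(Q_t)$ by Hölder's inequality and apply (L) with $p=4$. This gives

$$
\|\Phi w-\Phi\tilde w\|_{\infty,t}\le C(1+\|w\|_{8,t})\,\|w-\tilde w\|_{8,t}.
\tag{10}
$$

*Step 2: Picard iteration.* Let $w_0=0$ and $w_{n+1}=\Phi w_n$. Since $\|w\|_{8,t}^8\le\int_0^t\|w\|_{\infty,s}^8\,ds$, estimate (9) gives a constant $A$ such that

$$
\|w_{n+1}\|_{\infty,t}^8\le A\Big(1+\int_0^t\|w_n\|_{\infty,s}^8\,ds\Big).
$$

By induction, $\|w_n\|_{\infty,t}^8\le Ae^{At}$ for all $n$. By (10), the functions $y_n(t)=\|w_{n+1}-w_n\|_{\infty,t}^8$ therefore satisfy $y_n(t)\le B\int_0^ty_{n-1}(s)\,ds$, with $B$ independent of $n$. Hence

$$
y_n(T)\le y_0(T)\frac{(BT)^n}{n!}.
$$

Thus $\sum_n y_n(T)^{1/8}<\infty$, and $(w_n)$ converges uniformly. By (10), its limit is a fixed point.

If $w$ and $\tilde w$ are two fixed points, (10) shows that $y(t)=\|w-\tilde w\|_{\infty,t}^8$ satisfies $y(t)\le B'\int_0^ty(s)\,ds$ for some $B'$. So $y=0$ by Gronwall's lemma.

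*Step 3: regularity.* By (L), $\rho,\kappa\in\mathcal H_T^{1+\alpha}$ for every $\alpha\in(0,1)$. Since $\kappa_x^0\ge\sqrt m>\delta$, identity (7) applies at $t=0$. By (3), on $\partial I$ we have

$$
a\rho^0_{xx}-\tau\kappa_x^0=0,\qquad
\varepsilon\kappa^0_{xx}+\frac{\rho_x^0\rho^0_{xx}}{\kappa_x^0}-\tau\rho_x^0
=\tau\rho_x^0\Big(\frac\varepsilon a+\frac1a-1\Big)=0.
$$

These are the compatibility conditions (i) for the two equations in (8).

Hölder spaces are stable under products and under composition with smooth functions. Applying (S) to the first equation and then to the second therefore gives, for non-integer $\ell\in(0,2)$,

$$
\rho,\kappa\in\mathcal H_T^{\ell+1}
\ \Longrightarrow\ \rho\in\mathcal H_T^{\ell+2}
\ \Longrightarrow\ b(\rho_x,\kappa_x)\rho_{xx}-\tau\rho_x\in\mathcal H_T^{\ell}
\ \Longrightarrow\ \kappa\in\mathcal H_T^{\ell+2}.
\tag{11}
$$

Taking $\ell=\alpha$ and then $\ell=1+\alpha$ yields $\rho,\kappa\in\mathcal H_T^{3+\alpha}$.

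By (5) and case (ii) of (S), the chain (11) holds for every non-integer $\ell>0$ if each membership is read as "on $\bar I\times[s,T]$ for every $s\in(0,T)$". Induction gives smoothness for $t>0$. ∎

## 5. Proof of the Theorem

Fix $T>0$ and take the solution of Lemma 2. By (7), it satisfies the hypotheses of Lemma 1, so (4) holds on $\overline{Q_T}$. In particular $\kappa_x>\max(|\rho_x|,\delta)$ everywhere. By (7) again, it solves (1) throughout $Q_T$.

Conversely, Lemma 1 applies to any solution of (1)–(2) in $\mathcal H_T^{3+\alpha}$. Such a solution satisfies (4), hence solves (8), and so is the solution of Lemma 2.

By this uniqueness, the solutions obtained for different $T$ agree on their common domains. Together they define the unique global solution, which has the stated regularity and satisfies (4). ∎

## 6. Supplement: bounds uniform in time

This section goes beyond what is proved in [1] and is not used above. It uses a weighted version of the entropy $\sum\int\theta_\pm\log\theta_\pm$, which I recall being used for this system in [2].

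**Proposition.** *The solution satisfies $\inf_{\bar I\times[0,\infty)}q>0$. For each $\alpha\in(0,1)$, the $\mathcal H_T^{3+\alpha}$ norms of $\rho$ and $\kappa$ are bounded independently of $T$.*

**Proof.** *Lower bound.* Put

$$
\lambda=\tau/a,\qquad \theta_\pm=v\pm u>0,\qquad F_\pm=e^{\mp\lambda x}\theta_\pm,\qquad P_\pm=\partial_x\log F_\pm .
$$

Then $\int_I\theta_\pm=1$ and $q=F_+F_-$. Also $\partial_t\theta_\pm=\partial_xJ_\pm$, where $J_\pm=(\kappa\pm\rho)_t$ vanishes on $\partial I$. With $\xi=u_x/v$, system (1) gives

$$
J_\pm=\varepsilon\partial_x\theta_\pm\pm(\xi-\tau)\theta_\pm
=\theta_\pm\big(\varepsilon P_\pm\pm(\xi-\lambda)\big),
$$

and the definitions give $\theta_+P_+-\theta_-P_-=2v(\xi-\lambda)$. Set

$$
E=\sum_\pm\int_I\theta_\pm\log F_\pm,\qquad D=\sum_\pm\int_I\theta_\pm P_\pm^2.
$$

Integration by parts yields

$$
E'=-\sum_\pm\int_IJ_\pm P_\pm=-\varepsilon D-2\int_Iv(\xi-\lambda)^2\le-\varepsilon D.
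$$

Since $\theta\log\theta\ge\theta-1$, we have $E\ge-2|\lambda|$. Hence $\int_0^\infty D\,dt<\infty$, and there are times $t_n\in[n,n+1]$ with $D(t_n)\to0$.

Because $\int_I|\partial_x\sqrt{F_\pm}|^2\le e^{|\lambda|}D/4$, the oscillation of $\sqrt{F_\pm(\cdot,t_n)}$ tends to zero. Because $\int_I\theta_\pm=1$, we have $\max_xF_\pm\ge e^{-|\lambda|}$. So $q(\cdot,t_n)\ge\frac12e^{-2|\lambda|}$ for all large $n$.

Lemma 1, started at $t_n$ with $\delta=0$, now gives $q\ge\frac12e^{-2|\lambda|-2\mu}$ for $t\in[t_n,t_n+2]$. These intervals cover all large times, and (4) covers the rest.

*Upper bounds.* From $\kappa_x>|\rho_x|$ and (2) we get $|\rho|\le\kappa\le1$. Fix $p$ with $1-3/p>\alpha$, let $Z_n=I\times(n,n+1)$, and set

$$
R_N=\max_{0\le n\le N}\|\rho\|_{W_p^{2,1}(Z_n)},\qquad
K_N=\max_{0\le n\le N}\|\kappa\|_{W_p^{2,1}(Z_n)}.
$$

The strip $Z_0$ contributes a fixed constant. For $n\ge1$, apply (L) to (5) on $I\times(n-1,n+1)$, where $\zeta$ is a translate of one fixed cutoff and equals $1$ on $[n,n+1]$. Since $|u/v|<1$, we obtain, with $C$ independent of $N$,

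$$
K_N\le C(1+R_N),\qquad
R_N\le C\Big(1+\max_{n\le N}\|\kappa_x\|_{L^p(Z_n)}\Big)\le C\big(1+K_N^{1/2}\big).
$$

The last step uses $|\kappa|\le1$ and the interpolation inequality $\|z_x\|_p^2\le C\|z\|_p(\|z\|_p+\|z_{xx}\|_p)$. It follows that $K_N$ and $R_N$ are bounded independently of $N$.

By the embedding in (L), the parabolic Hölder norms of order $1+\alpha$ on $\bar I\times[n,n+6]$ are bounded uniformly in $n$. Since $\inf v>0$, the solution satisfies (8) for all times with one fixed function $b$. Run (11) twice, using (5) and giving up one unit of time at each of the four applications of (S). This bounds the norms of order $3+\alpha$ on $\bar I\times[n+4,n+6]$ uniformly in $n$.

Any two times at distance at most $1$ lie together in one of these intervals or in $[0,6]$. For times further apart, the Hölder quotients are controlled by the supremum norms. This proves the uniform bound. ∎
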